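# A Gaussian proof of the width estimates for Sobolev classes on compact two-point homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown and Dai found the sharp orders of the Kolmogorov and linear $n$-widths of Sobolev classes on compact two-point homogeneous spaces. We give a short proof of their theorem for the same ranges of $p$, $q$ and $r$, endpoints included. It rests on one estimate for Gaussian matrices, applied directly in the spaces of eigenfunctions. Neither cubature formulas, Marcinkiewicz–Zygmund inequalities nor known widths of finite-dimensional balls are used.

## 1. Introduction

Let $M=M^{d-1}$, $d\ge3$, be a compact two-point homogeneous space, that is, a sphere, a real, complex or quaternionic projective space, or the Cayley plane. Write $D=d-1$ for its dimension, $\sigma$ for its Riemannian probability measure, and $\|\cdot\|_p$ for the norm of $L^p=L^p(\sigma)$. For $r>0$ and $1\le p\le\infty$, the Sobolev class is
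$$B_p^r=\{f\in L^p:\ \|(-\Delta)^{r/2}f\|_p\le1\},$$
where the power of the Laplace–Beltrami operator acts on distributions.

The Kolmogorov and linear widths of a set $B\subset L^q$ are
$$d_n(B,L^q)=\inf_E\sup_{f\in B}\operatorname{dist}_q(f,E),\qquad \delta_n(B,L^q)=\inf_T\sup_{f\in B}\|f-Tf\|_q .$$
Here $E$ runs over the subspaces of $L^q$ of dimension at most $n$, $\operatorname{dist}_q$ is distance in $L^q$, and $T$ runs over the bounded linear operators on $L^q$ of rank at most $n$. Clearly $d_n\le\delta_n$.

Our aim is a simple proof of Theorem 1.1 below. Earlier work follows two lines.

The first is discretization. After Bordin, Kushpel, Levesley and Tozoni [BKLT] had settled several ranges of $(p,q)$, Brown and Dai [BD] proved the theorem by constructing positive cubature formulas and Marcinkiewicz–Zygmund inequalities. These reduce the upper estimates to the theorems of Kashin [Kas] and Gluskin [Gl] on widths of balls in $\ell_q^m$. Geller and Pesenson [GP] carried this scheme over to compact homogeneous manifolds, and Pesenson [Pe] extended the lower estimates to all compact manifolds.

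The second line is closer to ours. Kushpel and Tozoni [KT] and Kushpel and Levesley [KL] apply the low $M^*$-estimate of [PT] in spaces of eigenfunctions. This gives sharp Kolmogorov widths away from the endpoints. However, the upper estimate for $q=\infty$ carries an extra factor $(\log n)^{1/2}$, and the lower estimates lose logarithms at $p=\infty$ or $q=1$; see the summary in [AT, Section 3].

**Theorem 1.1** (Brown and Dai). *Let $1\le p,q\le\infty$ and $1/p+1/p'=1$. Then, for $n\ge1$,*
$$d_n(B_p^r,L^q)\asymp\begin{cases}n^{-\frac rD+\frac1p-\frac12},& p\le2\le q,\quad r>D/p,\\ n^{-\frac rD},&2\le p\le q,\quad r>D/p,\\ n^{-\frac rD},& q\le p,\quad r>0,\end{cases}$$
*and*
$$\delta_n(B_p^r,L^q)\asymp\begin{cases}n^{-\frac rD+\frac1p-\frac12},& p\le2\le q\le p',\quad r>D/p,\\ n^{-\frac rD+\frac12-\frac1q},& p\le2\le p'\le q,\quad r>D(1-1/q),\\ n^{-\frac rD},& q\le p,\quad r>0.\end{cases}$$

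One Gaussian lemma will give both kinds of width. We apply it to the intersection of an $L^1$-ball with an $L^2$-ball, which requires only a finite Gaussian moment, so no logarithm appears. The resulting subspace yields both the upper estimates in $L^\infty$ and the lower estimate for $B_\infty^r$ in $L^1$. The individual devices are known and are credited where they occur; the contribution is the short route through them. The only results we quote are Weyl's law, finite propagation speed, the Sudakov–Fernique inequality, the Krein–Krasnosel'skii–Milman theorem, and the Hahn–Banach theorem, including its $L^\infty$-valued form.

Section 2 collects the harmonic analysis. Section 3 contains the Gaussian lemma and constructs the subspace. Theorem 1.1 is proved in Section 4.

The constants $c,C>0$ may depend on $M$, on the exponents and on fixed cut-off functions, but not on $n$, $N$ or the function being estimated. We write $a\asymp b$ if $ca\le b\le Ca$, and $\langle f,h\rangle=\int fh\,d\sigma$. Functions are real-valued. The complex case follows by separating real and imaginary parts, which at most doubles dimensions and errors.

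## 2. Harmonic analysis on $M$

Put $\Lambda=(-\Delta)^{1/2}$. Choose an orthonormal basis of eigenfunctions, $\Lambda e_j=\mu_je_j$, with $0=\mu_0<\mu_1\le\cdots$. Rescaling the metric only dilates $B_p^r$, so we may assume $\mu_1>2$. For $N\ge1$ let
$$\Pi_N=\operatorname{span}\{e_j:\mu_j\le N\},\qquad m_N=\dim\Pi_N,$$
and let $P_N$ be the orthogonal projection onto $\Pi_N$, extended to $L^1$ by its kernel. We have
$$m_N\asymp N^D,\qquad \sum_{\mu_j\le N}e_j(x)^2\le Cm_N,\qquad \sigma(B(x,R))\le CR^D, \tag{2.1}$$
where $B(x,R)$ is a geodesic ball. The first relation is Weyl's law. The sum in the second is invariant under the transitive isometry group, so it is in fact equal to $m_N$.

We use Hölder's inequality in the form
$$\|f\|_{s'}\le\|f\|_1^{1-2/s}\|f\|_2^{2/s},\qquad 2\le s\le\infty. \tag{2.2}$$
For $1\le p\le2$, $f\in\Pi_N$ and $h\in L^p$ we also have the Nikol'skii inequalities
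$$\|f\|_{p'}\le Cm_N^{\frac1p-\frac12}\|f\|_2,\qquad \|P_Nh\|_2\le Cm_N^{\frac1p-\frac12}\|h\|_p. \tag{2.3}$$
Indeed, (2.1) and Cauchy–Schwarz give $\|f\|_\infty\le Cm_N^{1/2}\|f\|_2$. The first inequality follows by Hölder's inequality, and the second is its dual.

Let $g=\sum_{\mu_j\le N}\gamma_je_j$, with independent standard normal coefficients. Each $g(x)$ is a centered normal variable of variance at most $Cm_N$. By Fubini's theorem,
$$\mathbb E\|g\|_s\le(\mathbb E\|g\|_s^s)^{1/s}\le c_s\sqrt{m_N},\qquad 2\le s<\infty. \tag{2.4}$$

Fix an even $\eta\in C^\infty(\mathbb R)$ with $0\le\eta\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\psi(s)=\eta(s)-\eta(2s)$. The operator $\varphi(\Lambda/N)$ has the symmetric kernel
$$K_{N,\varphi}(x,y)=\sum_j\varphi(\mu_j/N)e_j(x)e_j(y).$$
The following lemma is standard. We include the wave equation argument of Cheeger, Gromov and Taylor [CGT]. It uses finite propagation speed: for smooth $f$, the function $\cos(\xi\Lambda)f$ is supported within distance $|\xi|$ of the support of $f$.

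**Lemma 2.1.** *If $\varphi\in C_c^\infty(\mathbb R)$ is even, then $\|K_{N,\varphi}(x,\cdot)\|_1\le C$ for all $x\in M$ and $N\ge1$. Consequently, the operators $\varphi(\Lambda/N)$ are uniformly bounded on $L^p$, $1\le p\le\infty$.*

**Proof.** Write $\varphi=\sum_{k\ge0}\varphi_k$, where $\widehat\varphi_0=\eta\widehat\varphi$ and $\widehat\varphi_k=\psi(2^{-k}\cdot)\widehat\varphi$ for $k\ge1$. Since $\widehat\varphi$ is a Schwartz function, $\widehat\varphi_k$ and its $D$th derivative have $L^1(\mathbb R)$-norms at most $C2^{-kD}$. Hence $|\varphi_k(s)|\le C2^{-kD}(1+|s|)^{-D}$, and (2.1) gives
$$\|K_{N,\varphi_k}(x,\cdot)\|_2^2=\sum_j\varphi_k(\mu_j/N)^2e_j(x)^2\le C4^{-kD}\sum_{i\ge0}4^{-iD}m_{2^iN}\le C4^{-kD}N^D .$$
The kernel $K_{N,\varphi_k}$ is continuous, and
$$\varphi_k(\Lambda/N)=\frac1{2\pi}\int_{|\xi|\le2^{k+1}}\widehat\varphi_k(\xi)\cos(\xi\Lambda/N)\,d\xi .$$
So $K_{N,\varphi_k}(x,\cdot)$ vanishes outside $B(x,2^{k+1}/N)$. By Cauchy–Schwarz, its $L^1$-norm is at most $C(2^k/N)^{D/2}2^{-kD}N^{D/2}=C2^{-kD/2}$. Now sum over $k$. ∎

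Set $V_N=\eta(\Lambda/N)$. This operator is symmetric, maps $L^1$ into $\Pi_{2N}$, and is the identity on $\Pi_N$. For $j\ge1$ put $A_j=V_{2^j}-V_{2^{j-1}}=\psi(\Lambda/2^j)$. Lemma 2.1 for the function $|s|^{-r}\psi(s)$ shows that, for $f\in B_p^r$ and $k\ge0$,
$$\|A_jf\|_p\le C2^{-jr},\qquad f=V_{2^k}f+\sum_{j>k}A_jf. \tag{2.5}$$
The same lemma for $|s|^r\psi(s)$ gives $\|\Lambda^rA_jf\|_p\le C2^{jr}\|f\|_p$. Since $\Lambda^rV_1=0$, summing over $2^{j-1}<N$ yields Bernstein's inequality
$$\|\Lambda^rf\|_p\le CN^r\|f\|_p,\qquad f\in\Pi_N. \tag{2.6}$$

## 3. A Gaussian lemma and Euclidean subspaces of $\Pi_N$

The result of this section is an analogue for $\Pi_N$ of Kashin's theorem [Kas].

**Theorem 3.1.** *Let $\varepsilon>0$, $N\ge1$ and $0\le n<m=m_N$, and put $t=m/(n+1)$. Then $\Pi_N$ has a subspace $F$ of codimension at most $n$ such that*
$$\|f\|_2\le C_\varepsilon\,t^{\frac12+\varepsilon}\|f\|_1,\qquad f\in F.$$

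For a nonempty bounded set $Q$ in a finite-dimensional Euclidean space with standard Gaussian vector $g$, write
$$\rho(Q)=\sup_{x\in Q}|x|,\qquad w(Q)=\mathbb E\sup_{x\in Q}\langle g,x\rangle .$$
The theorem depends on one lemma.

**Lemma 3.2.** *Let $Q=-Q$ be a nonempty bounded subset of a finite-dimensional Euclidean space $H$. For each $n\ge1$ there is a linear map $T:H\to H$ of rank at most $n$ with*
$$\sup_{f,h\in Q}\langle f-Tf,h\rangle\le8\Big(\frac{\rho(Q)w(Q)}{\sqrt n}+\frac{w(Q)^2}{n}\Big).$$

Estimates of this kind are well known. Chevet's inequality was used for approximation numbers by Gordon, König and Schütt [GKS], and the lemma is closely related to the matrix deviation inequality [Ve, Section 9.1]. The deduction of Theorem 3.1 combines a low $M^*$ argument (compare [PT]) with the familiar use of Hölder's inequality to pass from an exponent near $1$ to the exponent $1$ (see, for example, [GMPT]).

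We first deduce the theorem and then prove the lemma.

### 3.1. Proof of Theorem 3.1

For $n=0$, use (2.3) with $p=1$. Let $n\ge1$, and fix $2<s<\infty$ so large that $1/(2-4/s)\le\frac12+\varepsilon$. With $c_s$ from (2.4), define $R$ and $Q$ by
$$R^{1-2/s}=9c_s\sqrt{m/n},\qquad Q=\{f\in\Pi_N:\ \|f\|_1\le1,\ \|f\|_2\le R\}.$$
By (2.2), $\|f\|_{s'}\le R^{2/s}$ on $Q$. Therefore
$$w(Q)\le R^{2/s}\,\mathbb E\|g\|_s\le c_sR^{2/s}\sqrt m=R\sqrt n/9.$$
Take $T$ from Lemma 3.2 and let $F=\ker T$. Every $f\in F\cap Q$ satisfies
$$\|f\|_2^2=\langle f-Tf,f\rangle\le8\Big(\frac19+\frac1{81}\Big)R^2<R^2 .$$
Thus no $f\in F$ has both $\|f\|_2=R$ and $\|f\|_1\le1$. By homogeneity, $\|f\|_2\le R\|f\|_1$ on $F$. Finally, $m/n\le2t$ and $t\ge1$, so $R\le C_\varepsilon t^{1/2+\varepsilon}$. ∎

### 3.2. Proof of Lemma 3.2

The Sudakov–Fernique inequality [Ve, Section 7.2] says that if two centered Gaussian processes satisfy $\mathbb E(X_a-X_b)^2\le\mathbb E(Y_a-Y_b)^2$ for all $a,b$, then $\mathbb E\sup X_a\le\mathbb E\sup Y_a$.

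Let $G:H\to\mathbb R^n$ have independent standard normal entries, and let $\gamma$ be a standard Gaussian vector in $\mathbb R^n$, independent of $g$. For bounded $U\subset\mathbb R^n$, $x,x'\in Q$ and $y,y'\in U$,
$$|x\otimes y-x'\otimes y'|^2\le2\rho(U)^2|x-x'|^2+2\rho(Q)^2|y-y'|^2 .$$
Comparing $\langle Gx,y\rangle$ with $\sqrt2\,(\rho(U)\langle g,x\rangle+\rho(Q)\langle\gamma,y\rangle)$, we obtain Chevet's inequality [Ch]:
$$\mathbb E\sup_{x\in Q,\,y\in U}\langle Gx,y\rangle\le\sqrt2\,\big(\rho(U)w(Q)+\rho(Q)w(U)\big). \tag{3.1}$$

Write $\rho=\rho(Q)$ and $w=w(Q)$, and let $G'$ be an independent copy of $G$. Taking $U$ to be the unit ball in (3.1) gives
$$\mathbb E\rho(G'Q)\le\sqrt2\,(w+\rho\sqrt n).$$
Given $\gamma$, the vector $G'^*\gamma$ is distributed as $|\gamma|g$, so $\mathbb Ew(G'Q)\le w\sqrt n$. Now apply (3.1) conditionally on $G'$, with $U=G'Q$:
$$\mathbb E\sup_{f,h\in Q}\langle Gf,G'h\rangle\le2w^2+(2+\sqrt2)\rho w\sqrt n. \tag{3.2}$$

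The matrices $G_\pm=(G\pm G')/\sqrt2$ are again independent and standard Gaussian, and
$$G_+^*G_+-G_-^*G_-=G^*G'+G'^*G,\qquad \mathbb E\,G_-^*G_-=nI .$$
The seminorm $\|A\|_Q=\sup_{f,h\in Q}\langle Af,h\rangle$ is unchanged by taking adjoints. Jensen's inequality in $G_-$ and (3.2) therefore give
$$\mathbb E\|G_+^*G_+-nI\|_Q\le2\,\mathbb E\|G'^*G\|_Q\le8(w^2+\rho w\sqrt n).$$
Some realization of $T=n^{-1}G_+^*G_+$ thus has the required property. ∎

## 4. Proof of Theorem 1.1

The upper estimates rest on the following lemma.

**Lemma 4.1.** *Let $1\le p\le\infty$, $\varepsilon>0$, $N\ge1$ and $n\ge0$. Put*
$$\kappa=\max\Big\{\frac1p-\frac12,\,0\Big\},\qquad \theta(N,n)=N^{D\kappa}\Big(\frac{N^D}{n+1}\Big)^{\frac1p-\kappa+\varepsilon}.$$

*(a) There is a subspace $E\subset L^\infty$ of dimension at most $n$ such that $\operatorname{dist}_\infty(f,E)\le C\theta(N,n)\|f\|_p$ for all $f\in\Pi_N$.*

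*(b) If $p\le2$, there is a linear map $T:\Pi_N\to L^\infty$ of rank at most $n$ such that $\|f-Tf\|_{p'}\le C\theta(N,n)\|f\|_p$ for all $f\in\Pi_N$.*

**Proof.** Both statements are trivial for $n\ge m_N$, so let $n<m_N$. Write $\theta=\theta(N,n)$.

(a) Apply Theorem 3.1 in $\Pi_{2N}$ to obtain a subspace $F$. Then
$$\|u\|_{p'}\le C\theta\|u\|_1,\qquad u\in F. \tag{4.1}$$
This follows from (2.3) if $p\le2$, and from (2.2) with $s=p$ if $p\ge2$.

Let $E=V_N(F^\perp)$, where the orthogonal complement is taken in $\Pi_{2N}$. If $h\in L^1$ annihilates $E$, then $V_Nh\in F$ by the symmetry of $V_N$. For $f\in\Pi_N$, (4.1) and Lemma 2.1 give
$$\langle f,h\rangle=\langle f,V_Nh\rangle\le\|f\|_p\|V_Nh\|_{p'}\le C\theta\|f\|_p\|h\|_1 .$$
Since $E$ is finite-dimensional, the Hahn–Banach theorem shows that $\operatorname{dist}_\infty(f,E)$ is the supremum of $\langle f,h\rangle$ over such $h$ with $\|h\|_1\le1$.

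(b) First let $p=1$. By Theorem 3.1 and (2.3), there is $F\subset\Pi_N$ of codimension at most $n$ on which $\|f\|_\infty\le C\theta\|f\|_1$. A bounded linear map from a subspace of a normed space into $L^\infty$ extends to the whole space with the same norm [AK, Section 4.3]. So the inclusion $F\to L^\infty$ extends to a map $S:\Pi_N\to L^\infty$ with $\|Sf\|_\infty\le C\theta\|f\|_1$. The map $T=I-S$ vanishes on $F$, hence has rank at most $n$.

Now let $1<p\le2$, and put $m=m_N$ and $t=m/(n+1)$. It suffices to obtain the bound $Cm^\kappa t^{1/2}\|f\|_p$. If $t\ge m^{2\kappa}$, then $T=0$ works, because $\|f\|_{p'}\le Cm^{2\kappa}\|f\|_p$ by (2.3).

If $t<m^{2\kappa}$, then $n\ge1$. Apply Lemma 3.2 to $Q=\{P_Nh:\|h\|_p\le1\}$. By (2.3) and (2.4),
$$\rho(Q)\le Cm^\kappa,\qquad w(Q)=\mathbb E\|g\|_{p'}\le C\sqrt m .$$
Any $f\in\Pi_N$ with $\|f\|_p\le1$ lies in $Q$, so
$$\|f-Tf\|_{p'}=\sup_{\|h\|_p\le1}\langle f-Tf,P_Nh\rangle\le C(m^\kappa t^{1/2}+t)\le Cm^\kappa t^{1/2}.\qquad∎$$

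**Proof of Theorem 1.1.** *Lower estimates.* The classes $B_p^r$ shrink as $p$ increases, the norms $\|\cdot\|_q$ increase with $q$, and $d_n\le\delta_n$. It is therefore enough to prove
$$d_n(B_\infty^r,L^1)\ge cn^{-\frac rD}, \tag{4.2}$$
$$d_n(B_p^r,L^2)\ge cn^{-\frac rD+\frac1p-\frac12}\qquad(p\le2), \tag{4.3}$$
$$\delta_n(B_p^r,L^q)\ge cn^{-\frac rD+\frac12-\frac1q}\qquad(p\le2\le q). \tag{4.4}$$
Choose $N$ so that $m=m_N>2n$ and $N^D\asymp m\asymp n$.

For (4.2), let $E\subset L^1$ have dimension at most $n$. Theorem 3.1, with codimension $\lfloor m/2\rfloor$, gives $F\subset\Pi_N$ with $\dim F>n$ on which $\|f\|_2\le C\|f\|_1$. The Krein–Krasnosel'skii–Milman theorem [Pin, Theorem II.1.5] says that if $E,F$ are finite-dimensional subspaces of a normed space and $\dim F>\dim E$, then some unit vector of $F$ is at distance $1$ from $E$. Take such a vector $f$ in $L^1$.

By Hahn–Banach there is $h$ annihilating $E$ with $\|h\|_\infty=1$ and $\langle f,h\rangle=1$. Then $1=\langle f,P_Nh\rangle\le C\|P_Nh\|_2$. Put $u=V_Nh$. Lemma 2.1 and (2.6) show that $cN^{-r}u\in B_\infty^r$. On the other hand, since $\eta\ge0$,
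$$\operatorname{dist}_1(u,E)\ge\langle u,h\rangle=\sum_j\eta(\mu_j/N)\langle h,e_j\rangle^2\ge\|P_Nh\|_2^2\ge c .$$
This proves (4.2).

The other two estimates come from the usual reproducing kernel argument. Let $Z\subset\Pi_N$ have codimension at most $n$ and orthonormal basis $(h_i)$. Since $\int\sum h_i^2\,d\sigma\ge m/2$, there is a point $x_0$ with $\sum h_i(x_0)^2\ge m/2$. Let $h\in Z$ be the function $\sum h_i(x_0)h_i$ normalized in $L^2$, and let $v=K_{N,\eta}(x_0,\cdot)\in\Pi_{2N}$. We have $\|v\|_1\le C$ by Lemma 2.1 and $\|v\|_2\le C\sqrt m$ by (2.1). Using (2.2), we obtain
$$\|h\|_2=1,\qquad \langle v,h\rangle=h(x_0)\ge\sqrt{m/2},\qquad \|v\|_{s'}\le Cm^{1/s}\quad(2\le s\le\infty). \tag{4.5}$$

Given $E\subset L^2$ of dimension at most $n$, take $Z=\Pi_N\cap E^\perp$. By (4.5), $\operatorname{dist}_2(v,E)\ge\sqrt{m/2}$. By (4.5) and (2.6), $cN^{-r}m^{1/p-1}v\in B_p^r$. This proves (4.3).

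Given an operator $T$ on $L^q$ of rank at most $n$, take $Z=\Pi_N\cap\ker T$. Then $N^{-r}h\in B_2^r\subset B_p^r$, and
$$\|h-Th\|_q=\|h\|_q\ge\langle v,h\rangle/\|v\|_{q'}\ge cm^{\frac12-\frac1q}.$$
This proves (4.4).

*Upper estimates.* Widths are nonincreasing in $n$, so it suffices to prove each estimate along a sequence $\nu_k\asymp2^{kD}$, $k\ge0$, with $\nu_0=1$.

If $q\le p$, (2.5) gives $\|f-V_{2^k}f\|_q\le C2^{-kr}$ for $f\in B_p^r$. The operator $V_{2^k}$ has rank at most $\nu_k=m_{2^{k+1}}$, and $m_2=1$. This settles the last line of both formulas.

Next let $r>D/p$. We distribute dimensions among the dyadic blocks in the standard way, which goes back to Maiorov [Ma]. Fix $\varepsilon>0$ so small that
$$\tau:=\kappa+(1+\varepsilon)\Big(\frac1p-\kappa+\varepsilon\Big)<\frac rD ,$$
and put
$$n_j=\lfloor2^{kD-\varepsilon(j-k)D}\rfloor\quad(j>k),\qquad \nu_k=m_{2^{k+1}}+\sum_{j>k}n_j .$$
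Then $\nu_k\asymp2^{kD}$, $\nu_0=1$, and only finitely many $n_j$ are nonzero. Moreover,
$$\sum_{j>k}2^{-jr}\theta(2^{j+1},n_j)\le C2^{-k(r-D\kappa)}\sum_{i\ge1}2^{-i(r-D\tau)}\le C\nu_k^{-\frac rD+\kappa}. \tag{4.6}$$

Let $E_j$ and, when $p\le2$, $T_j$ be given by Lemma 4.1 for the pair $(2^{j+1},n_j)$. Define
$$E=\Pi_{2^{k+1}}+\sum_{j>k}E_j,\qquad T=V_{2^k}+\sum_{j>k}T_jA_j .$$
Both sums are finite, and $\dim E$ and $\operatorname{rank}T$ are at most $\nu_k$. The operator $T$ is bounded from $L^1$ to $L^\infty$, hence on every $L^q$. Since $A_jf\in\Pi_{2^{j+1}}$, Lemma 4.1, (2.5) and (4.6) show that every $f\in B_p^r$ satisfies
$$\operatorname{dist}_\infty(f,E)\le C\nu_k^{-\frac rD+\kappa} \tag{4.7}$$
and, when $p\le2$,
$$\|f-Tf\|_{p'}\le C\nu_k^{-\frac rD+\frac1p-\frac12}. \tag{4.8}$$

Estimate (4.7) gives the first two lines for $d_n$. Estimate (4.8) gives the first line for $\delta_n$, because there $q\le p'$. In the second line for $\delta_n$ we have $q'\le p\le2$ and $r>D/q'$. Hence $B_p^r\subset B_{q'}^r$, and (4.8) with $q'$ in place of $p$ gives the exponent $-\frac rD+\frac12-\frac1q$. All cases are now proved. ∎

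**Remark 4.2.** The geometry of $M$ entered only through (2.1) and finite propagation speed. Both hold on every compact connected Riemannian manifold without boundary, the spectral bounds in (2.1) by [Hör]. The proof therefore applies unchanged to all such manifolds.
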